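# Second sound and its BKT jump beyond the collisional regime in two-dimensional superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-fluid theory gives the sound velocities of a two-dimensional (2D) superfluid for $\omega\tau\ll1$, with $\tau$ the collision time. We show that second sound in a weakly-interacting Bose gas does not need this restriction. At temperatures $T$ well above the interaction energy, the mode keeps its two-fluid velocity for all $\omega\ll gT$, where $g$ is the dimensionless coupling. As $g\to0$ this range includes arbitrarily large $\omega\tau$, so the jump of the velocity at the Berezinskii-Kosterlitz-Thouless (BKT) transition survives in the collisionless regime. The damping by thermal atoms is then proportional to $k^{4/3}$ times logarithms, instead of $k$ or $k^2$. Its amplitude involves one universal number $C$, for which we prove $3.30<C<4.35$. The results also hold in the deep BEC regime of the 2D Fermi gas.

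## I. Introduction

In this paper we extend the theory of second sound in dilute 2D superfluids to frequencies far above the collision rate. The existing calculations for bosons [1–3] and fermions [4], reviewed by Salasnich *et al.* [5], account for the two sounds seen in $^{39}$K [6]. They all assume $\omega\tau\ll1$. The role of superfluidity at $\omega\tau\gg1$ was left open in Refs. [5,7].

In Landau's theory [8] the velocities $u_1>u_2$ solve

$$u_{1,2}^4-(c_{10}^2+c_{20}^2)\,u_{1,2}^2+c_T^2c_{20}^2=0, \tag{1}$$

where $c_{10}$, $c_{20}$ and $c_T$ are the adiabatic, entropic and isothermal velocities. We set $\hbar=k_B=m=1$. For bosons of density $n$ with $g\ll1$ and $T\gg gn$, the lower root reduces to [1]

$$u=\sqrt{n_s/\chi},\qquad \chi=(\partial n/\partial\mu)_T . \tag{2}$$

It jumps at $T_{BKT}$, where the superfluid density $n_s$ drops from $2T/\pi$ to zero [9].

No jump was seen in a $^{87}$Rb gas outside the collisional regime [10]. That experiment has been described by the Landau-Vlasov [7,11] and Andreev-Khalatnikov [12] equations. Both omit collisions and, like perturbation theory [13], give a damping rate linear in the wave number $k$. Wu, Zhang and Zhai [14] instead added vortex dynamics [15] to the two-fluid equations, keeping the whole gas hydrodynamic. Griffin and Zaremba [16] noted that in three-dimensional mean-field theory second sound continues into the Bogoliubov mode. Classical-field simulations in 2D also show a slow mode that follows $n_s$ [17].

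Our starting point is that at weak coupling the gas can be collisional at low energy and ballistic at high energy. Let $p_T=\sqrt{2T}$ and $\tau=1/(g^2n)$. For $kp_T\tau\gg1$ and $uk\ll gT$ we find

$$\omega=uk\left(1-\frac{i}{2Q}\right),\qquad \frac1Q=\frac{T}{Cn_s}\,\frac{u}{p_*}\,\ln^2\frac{p_*}{u}, \tag{3}$$

apart from a vortex term discussed in Sec. V. The momentum $p_*$ is defined by

$$p_*^3=\frac{2g^2n_*T}{\pi k}, \tag{4}$$

with $n_*$ the density of atoms slower than $p_*$. The pure number $C$ satisfies

$$3.30<C<4.35 . \tag{5}$$

For $kp_T\tau\lesssim1$ the mode has the same velocity and is again weakly damped. The condition $\omega\tau\ll1$ for Eq. (2) is therefore replaced by $\omega\tau\ll T/(gn)$.

Equation (3) is the leading term of an asymptotic expansion based on the two standard inputs stated in Sec. II. Equation (5) is a rigorous bound on the resulting variational problem. Fractional powers of $k$ are known to arise in kinetic models with unbounded mean free paths [18], and the saddle-point method that we use is familiar from advection-diffusion [19].

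## II. Weakly-interacting 2D Bose gas

We take $g\ll1$ and $T\gg gn$, up to and including the fluctuation region around $T_{BKT}$. Then $\chi\sim1/g$, and $u\sim\sqrt{gn_s}$ is also the inverse healing length. Just above $T_{BKT}$, $u$ stands for $\sqrt{gT}$ in all estimates.

Atoms with $p\gg u$ are almost free [20]. They have energy $E_p=p^2/2$ and occupation $f=1/(e^{E_p/T}-1)$, and they belong to the normal component. Let $n_<(p)$ be the density of atoms with momentum below $p$. For $u\ll p\ll p_T$ its normal part is

$$N(p)=n_<(p)-n_s=\frac T\pi\ln\frac pu+O(T). \tag{6}$$

Indeed $dN/dp=T/(\pi p)$, and $N=O(T)$ at $p\sim u$. The latter follows from Landau's formula if $n_s\gg T$, and from classical-field scaling [20] otherwise.

We write a deviation from equilibrium as $-f'\phi(\mathbf p)$, with $f'=df/dE_p$, and define $\langle\phi,\psi\rangle=-\int d^2p\,f'\phi\psi/(2\pi)^2$. The linearized collision operator $\hat I$ has the quadratic form [21]

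$$\langle\phi,\hat I\phi\rangle=\frac{\pi g^2}{T}\int\frac{d^2p_1d^2p_2d^2p_3}{(2\pi)^6}\,\delta(E_1+E_2-E_3-E_4)\,f_1f_2(1+f_3)(1+f_4)\,(\phi_1+\phi_2-\phi_3-\phi_4)^2, \tag{7}$$

with $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$.

Suppose that $\phi$ varies on a scale $u\ll p\ll p_T$, where $f\simeq 2T/p^2$. The integral is dominated by events in which one of the four atoms is much slower than the others. Its momentum can be set to zero, and the integral over it gives $n_<(p)$. Adding the four choices, we get

$$\langle\phi,\psi\rangle=\frac{T}{\pi^2}\int d^2p\,\frac{\phi\psi}{p^4},\qquad \langle\phi,\hat I\phi\rangle=\frac{2g^2n_<T^2}{\pi^3}\,D[\phi], \tag{8}$$

$$D[\phi]=\int d^2p_1d^2p_2\,\delta(\mathbf p_1\cdot\mathbf p_2)\,\frac{[\phi(\mathbf p_1)+\phi(\mathbf p_2)-\phi(\mathbf p_1+\mathbf p_2)]^2}{p_1^2\,p_2^2\,|\mathbf p_1+\mathbf p_2|^2}. \tag{9}$$

Events with four comparable momenta give a relative correction $O(T/n_<)$. Events with two atoms of momentum $p'\ll p$ are small deflections, with share $O(p'/p)$. Equation (8) has the form of the condensate-exchange term of Ref. [21], but it does not require a condensate.

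The relaxation rate at momentum $p$ is thus

$$\Gamma(p)\sim g^2n_<(p)\,T/p^2 . \tag{10}$$

It grows from $1/\tau$ at $p\sim p_T$ to $gT$ at $p\sim u$. Comparing it with $kp$ shows that atoms are collisional for $p\ll p_*$ and ballistic for $p\gg p_*$. We introduce

$$\epsilon=\frac u{p_*}=\left(\frac{\pi u^2}{2gn_*}\,\frac{uk}{gT}\right)^{1/3},\qquad L=\ln\frac1\epsilon . \tag{11}$$

The conditions stated above Eq. (3) imply $u\ll p_*\ll p_T$.

Choose $\Lambda$ with $u\ll\Lambda\ll p_*$, and call an atom slow if $p<\Lambda$ and fast otherwise. Our two inputs are the following.

(i) The fast atoms obey the Boltzmann equation with the collision term (7).

(ii) The slow atoms, whose rates (10) greatly exceed $\omega$ and $k\Lambda$, are in local equilibrium and obey the two-fluid equations.

Input (ii) allows the slow atoms to be strongly correlated. Near $T_{BKT}$ they form a classical field whose intrinsic frequency scale is $gT$ [20,22].

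Let $\delta\mu$ be the local shift of the chemical potential of the slow atoms, and $\mathbf v_s$ the superfluid velocity. We expand around the equilibrium state that has these values, the unperturbed temperature, and the normal component at rest. By the definitions of $\chi$ and $n_s$,

$$\delta n=\chi\,\delta\mu+\delta n',\qquad \mathbf j=n_s\mathbf v_s+\mathbf j', \tag{12}$$

where primes denote departures from that state. In a weak external potential $V$, the continuity and Josephson equations are

$$\partial_t\delta n+\nabla\cdot\mathbf j=0,\qquad \partial_t\mathbf v_s=\mathbf F\equiv-\nabla(\delta\mu+V). \tag{13}$$

The distribution of the fast atoms is $f(E_p+\delta U-\delta\mu)-f'\phi$, with $\delta U=2g\,\delta n$ the Hartree-Fock shift. The Boltzmann equation becomes

$$(\partial_t+\mathbf p\cdot\nabla+\hat I)\,\phi=\mathbf p\cdot\mathbf F+\partial_t(\delta U-\delta\mu). \tag{14}$$

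The slow atoms have a normal velocity $\mathbf w$ and a temperature shift $\delta T$, so they enter $\hat I$ through $\phi=\mathbf w\cdot\mathbf p+E_p\delta T/T$. Their momentum balance, combined with the Gibbs-Duhem relation and Eq. (13), reads

$$N(\Lambda)\,(\partial_t\mathbf w-\mathbf F)+s_\Lambda\nabla\delta T=\mathbf F_{\rm coll}+\text{viscous terms}. \tag{15}$$

Here $s_\Lambda$ is their entropy density and $\mathbf F_{\rm coll}$ is the force density due to collisions with fast atoms. From now on $\langle p_x,\phi\rangle$ includes their current $N(\Lambda)w$, so that $j'=\langle p_x,\phi\rangle$.

At leading order we drop $\delta n'$ and the time derivatives in Eqs. (14) and (15). We also drop the thermal pressure, heat transport and viscosities of the slow atoms. These terms are estimated in Sec. V. For a wave $e^{ikx-i\omega t}$ there remains

$$(\hat I+ikp_x)\,\phi=p_xF,\qquad j'=\sigma(k)F, \tag{16}$$

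which defines a conductivity $\sigma(k)$. The momentum and heat balances of the slow atoms are the projections of Eq. (16) on $p_x$ and $E_p$ in the region $p<\Lambda$.

Equations (12), (13) and (16) give the density response

$$\delta n=-\chi V\,\frac{\Omega^2}{\Omega^2-\omega^2},\qquad \Omega^2=\frac{k^2}{\chi}\,[\,n_s-i\omega\sigma(k)\,]. \tag{17}$$

If $\omega\sigma\ll n_s$, its pole has velocity $u$ and $1/Q=uk\sigma/n_s$.

## III. Conductivity of the normal component

Write $\phi=F(\phi_o-i\phi_e)$, with $\phi_o$ odd and $\phi_e$ even in $\mathbf p$. Equation (16) splits into $\hat I\phi_o+kp_x\phi_e=p_x$ and $\hat I\phi_e=kp_x\phi_o$. Since $\hat I\ge0$, these are the stationarity conditions of

$$\sigma=\sup_{\phi\ \rm odd}\{2\langle p_x,\phi\rangle-R[\phi]\}=\sup_{\phi\ \rm odd}\frac{\langle p_x,\phi\rangle^2}{R[\phi]}, \tag{18}$$

$$R[\phi]=\langle\phi,\hat I\phi\rangle+\sup_{\psi\ \rm even}\{2k\langle\psi,p_x\phi\rangle-\langle\psi,\hat I\psi\rangle\}. \tag{19}$$

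In particular, $\sigma$ is real and positive.

We rescale $\mathbf p=p_*\mathbf q$, $\phi=p_*\Phi(\mathbf q)$ and $\psi=p_*\Psi(\mathbf q)$. With the choice (4), the collision and streaming terms acquire the same prefactor:

$$R=\frac{Tkp_*}{\pi^2}\|\Phi\|^2,\qquad \|\Phi\|^2=D[\Phi]+\sup_\Psi\{2B[\Phi,\Psi]-D[\Psi]\}, \tag{20}$$

where $B[\Phi,\Psi]=\int d^2q\,q_x\Phi\Psi/q^4$.

In the limit $\Lambda/p_*\to0$ the slow atoms survive as the boundary conditions $\Phi=wq_x+O(q^3)$ and $\Psi={\rm const}\times q^2+O(q^3)$ at small $q$. Trial functions are taken smooth and rapidly decreasing at large $q$. No parameter is left, and we define

$$C=\inf_{w=1}\|\Phi\|^2 . \tag{21}$$

Thus the fast atoms oppose a drift $w$ of the slow ones with a friction force density $CTkp_*w/\pi^2$.

By Eqs. (6) and (8), the current is

$$\langle p_x,\phi\rangle=N(p_*)\,w+\frac{T}{\pi^2}J,\qquad J=\int d^2q\,\frac{q_x}{q^4}\,[\Phi-wq_x\Theta(1-q)], \tag{22}$$

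with $\Theta$ the step function. We show in Sec. IV that $0<C<\infty$ and $|J|\le{\rm const}\times\|\Phi\|$. Equation (18) then gives

$$\sigma=\frac{\pi^2[N(p_*)+O(T)]^2}{CTkp_*}=\frac{TL^2}{Ckp_*}\left[1+O\!\left(\frac1L\right)\right]. \tag{23}$$

Inserting this in $1/Q=uk\sigma/n_s$ yields Eq. (3).

The same principle controls longer wavelengths. Let $n_n=\langle p_x,p_x\rangle$ be the total normal density and $s=\langle p_x,p_xE_p\rangle/T$ the entropy density. In Eq. (19) choose the collision invariant $\psi=n_nE_p/(kTs)$, and then maximize over $\phi$. For every $k$ one finds

$$\sigma(k)\le\frac{n_n^2\kappa}{Ts^2},\qquad \kappa=\frac1T\langle j_Q,\hat I^{-1}j_Q\rangle . \tag{24}$$

Here $j_Q=p_x(E_p-Ts/n_n)$ is orthogonal to the conserved momentum, and $\kappa\sim sp_T^2\tau$ is the thermal conductivity. For $kp_T\tau\lesssim1$ it follows that $1/Q\lesssim(n_n^2/n_sT)(u/p_T)$. This is small, because $n_n\simeq(T/\pi)\ln(p_T/u)$. The mode therefore stays sharp while the thermal atoms pass from collisional to ballistic.

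## IV. The universal friction constant

In Eq. (9) let $\mathbf p=\mathbf p_1+\mathbf p_2$, and let $\alpha\in(-\pi/2,\pi/2)$ be the angle from $\mathbf p$ to $\mathbf p_1$. Then $p_1=p\cos\alpha$, $p_2=p|\sin\alpha|$, and $d^2p_1d^2p_2\,\delta(\mathbf p_1\cdot\mathbf p_2)=d^2p\,d\alpha$.

In this section $t=\ln q$. We expand functions as $\sum_lq^2h_l(t)\cos l\theta$, with odd $l$ for $\Phi$ and even $l$ for $\Psi$. Rotation and scale invariance make $D$ diagonal:

$$D=2\pi(h_0,\lambda_0h_0)+\pi\sum_{l\ge1}(h_l,\lambda_lh_l),\qquad (h,\lambda h)=\int\frac{d\nu}{2\pi}\,\lambda(\nu)\,|\hat h(\nu)|^2, \tag{25}$$

where $\hat h$ is the Fourier transform in $t$. The eigenvalues are

$$\begin{aligned}\lambda_l(\nu)&=\int_{-\pi/2}^{\pi/2}d\alpha\,\frac{\left|(\cos\alpha)^{2+i\nu}e^{il\alpha}+|\sin\alpha|^{2+i\nu}e^{il(\alpha-\frac\pi2{\rm sgn}\,\alpha)}-1\right|^2}{\sin^2\alpha\cos^2\alpha}\\ &=8\int_0^{\pi/2}d\alpha\,\frac{1-\cos l\alpha\,\cos(\nu\ln\cos\alpha)}{\sin^2\alpha}-2\pi+\frac{2\pi\cos(l\pi/2)}{\cosh(\pi\nu/2)} .\end{aligned} \tag{26}$$

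The second line follows by expanding the square and using the symmetry $\alpha\to\pi/2-\alpha$, together with $\int_0^{\pi/2}\cos(\nu\ln\tan\alpha)\,d\alpha=\pi/[2\cosh(\pi\nu/2)]$. It gives $\lambda_0\simeq a\nu^2$ at small $\nu$, $\lambda_1(0)=b$ and $\lambda_2(0)=4\pi$, where

$$a=4\pi\ln2-\pi^3/4\simeq0.95878,\qquad b=8-2\pi\simeq1.71681 .$$

With $c=\cos\alpha=e^{-y}$, Eq. (26) becomes $\lambda_l(\nu)=\lambda_l(0)+8\int_0^\infty(1-\cos\nu y)\,\rho_l\,dy$, with

$$\rho_0=\frac{c}{(1-c^2)^{3/2}}-\frac c{1+c^2},\quad \rho_1=\frac{c^2}{(1-c^2)^{3/2}},\quad \rho_2=\frac{c\,(2c^2-1)}{(1-c^2)^{3/2}}+\frac c{1+c^2}. \tag{27}$$

A term $c^r$ in the Taylor series of $\rho_l$ contributes $8\nu^2/[r(r^2+\nu^2)]$ to $\lambda_l$.

The coefficients $1,\frac32,\frac{15}8,\dots$ of $(1-c^2)^{-3/2}$ increase. Hence $\rho_0$ contains only powers $r\ge3$, with positive coefficients. The coefficients $-1,\frac12,\frac98,\dots$ of $(2c^2-1)(1-c^2)^{-3/2}$ also increase, so the only negative term of $\rho_2$ is $-c^3/2$. Therefore

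$$\lambda_0\le a\nu^2,\qquad \frac1{\lambda_0}\le\frac1{a\nu^2}+\frac1{9a},\qquad \lambda_2\ge4\pi-\frac43>11 . \tag{28}$$

For $l=1$ we have $\lambda_1=b+\sum_{r\ge2}A_r\nu^2/(r^2+\nu^2)$ with $A_r\ge0$. The second line of Eq. (26) gives $\lambda_1(i)=0$, which expresses momentum conservation. Thus $b=\sum_rA_r/(r^2-1)$, and

$$\lambda_1=(1+\nu^2)\sum_{r\ge2}\frac{A_r}{r^2-1}\,\frac{r^2}{r^2+\nu^2}.$$

The last factor lies between $4/(4+\nu^2)$ and $1$, so that

$$b\le\lambda_1\le b\,(1+\nu^2),\qquad \frac1{\lambda_1}\le\frac1{4b}\left(1+\frac3{1+\nu^2}\right). \tag{29}$$

Finally, if $\Phi$ contains only $l=1$, or $\Psi$ only $l=0$, the angular integral in $B$ gives

$$B=\pi\int dt\,e^{3t}\,h_1\left(h_0+\tfrac12h_2\right). \tag{30}$$

*Upper bound.* Let $z=q^2/2$, and take $\Phi=q_xH'(z)$ with $H=ze^{-z/z_0}$. Then $w=1$, $h_1=e^{-t}H'$ and $e^{3t}h_1=\partial_tH$. Subtracting the invariant $q_x$ makes $h_1$ square integrable without changing $D$, and Eq. (29) gives

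$$D[\Phi]\le\pi b\int dt\,[(1+\partial_t)h_1]^2=\pi b\int dz\,H''^2 .$$

By Eqs. (25) and (30), the supremum over $\Psi$ is at most $\frac\pi2(\partial_tH,\lambda_0^{-1}\partial_tH)+\frac\pi4(\partial_tH,\lambda_2^{-1}\partial_tH)$. Using Eq. (28),

$$\begin{aligned}\frac C\pi&\le\int_0^\infty dz\left[bH''^2+\frac{H^2}{4az}+\left(\frac1{18a}+\frac1{44}\right)2zH'^2\right]\\&=\frac{5b}{4z_0}+\left(\frac1{16a}+\frac1{72a}+\frac1{176}\right)z_0^2 .\end{aligned} \tag{31}$$

The choice $z_0=7/3$ gives $C<4.35$.

*Lower bound.* Fix $\Psi=q^2h_0$ with $h_0=Ae^{-z/z_0}$. Write an arbitrary $\Phi$ with $w=1$ as $q_x+\tilde\Phi$, so that $D[\Phi]\ge\pi(\tilde h_1,\lambda_1\tilde h_1)$. Minimizing over $\tilde h_1$, we obtain

$$\frac C\pi\ge2\int dt\,e^{2t}h_0-2(h_0,\lambda_0h_0)-(G,\lambda_1^{-1}G),\qquad G=e^{3t}h_0 . \tag{32}$$

The integrals needed are

$$\int dt\,e^{2t}h_0=Az_0,\qquad \int dt\,(\partial_th_0)^2=\frac{A^2}2,\qquad \int dt\,G^2=A^2z_0^3 .$$

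Since $G=(1-\partial_t)(Az_0qe^{-z/z_0})$, we also have $(G,(1+\nu^2)^{-1}G)=A^2z_0^3/2$. With Eqs. (28) and (29),

$$\frac C\pi\ge\max_A\left[2Az_0-A^2\left(a+\frac{5z_0^3}{8b}\right)\right]=\frac{z_0^2}{a+5z_0^3/(8b)} . \tag{33}$$

The choice $z_0=7/4$ gives $C>3.30$, which completes the proof of Eq. (5). Both trial functions have the local-equilibrium form at small $q$ and decay as Gaussians at large $q$. The bounds are therefore insensitive to the scales $\Lambda$ and $p_T$.

It remains to bound $J$. Let $\vartheta(q)$ be smooth, equal to $1$ near $q=0$ and to $0$ for $q>1$. With $\tilde\Phi=\Phi-wq_x$,

$$J=\pi\int dt\,e^t\vartheta\,\tilde h_1+B[\Phi,1-\vartheta]+{\rm const}\times w .$$

The first term is controlled by the Cauchy-Schwarz inequality, because $\pi b\int\tilde h_1^2\,dt\le D[\Phi]$. By Eq. (20) the second is at most $\|\Phi\|\,D[1-\vartheta]^{1/2}$ in modulus, and $D[1-\vartheta]$ is finite by Eq. (28). For the third, $|w|\le\|\Phi\|/\sqrt C$. Hence $|J|\le{\rm const}\times\|\Phi\|$.

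## V. Sound across the BKT transition

We first check the terms dropped in Sec. II. The solution found above has $w\sim LF/(kp_*)$, $\phi\sim p_*w$ and $\delta T/T\sim w/p_*$. For a free wave $F\sim k\,\delta\mu$.

1. The time derivatives on the left of Eqs. (14) and (15) add $-i\omega\langle\phi,\phi\rangle\sim-i\omega Nw^2$ to $R\sim Tkp_*w^2$. This changes $\sigma$ by a relative amount $L\epsilon$, and ${\rm Re}\,\omega$ by a relative amount $L\epsilon/Q$.

2. The density $\delta n'\sim L\,\delta T$ is a fraction $(T/n_s)L^2\epsilon^2$ of $\chi\,\delta\mu$. By Onsager reciprocity, the last term of Eq. (14) changes $j$ by a fraction of the same order.

3. That last term also acts as a second viscosity. By Eq. (10) it adds $\omega\,\delta\mu/(g^2n_*)$ to $\delta n'$, up to logarithms. This is a fraction $(T/n_s)\epsilon^3$ of $\chi\,\delta\mu$.

4. Up to logarithms, the slow atoms have entropy density $\Lambda^2$ and viscosity $T\Lambda^2/\Gamma(\Lambda)$. These change $R$ by fractions $(\Lambda/p_*)^2$ and $(\Lambda/p_*)^4$. Deviations from $f=2T/p^2$ change it by a fraction $(p_*/p_T)^2$.

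Thus ${\rm Re}\,\omega=uk\,[1+O(L^3\epsilon^2)]$. The relative error of $Q$ is $O(1/L)$, plus powers of the small momentum ratios.

We also find $w/v_s\sim L\epsilon\ll1$. The ballistic atoms clamp the normal flow and fix the temperature, so the mode is an isothermal analog of fourth sound [23]. By Eq. (17) it carries the whole static response $\chi$ at leading order.

For $gn\ll T\ll T_{BKT}$ one has $n_*\simeq n_s\simeq n$ and $u^2\simeq gn$. Equation (3) then reads

$$\frac1Q=\frac{T}{9Cn}\left(\frac{\pi\omega}{2gT}\right)^{1/3}\ln^2\frac{gT}{\omega}. \tag{34}$$

At $\omega\sim gT$ this reaches the order $T/n$ of Landau damping [13]. That damping is due to atoms with $p\sim u$, which collide at the rate $gT$. Equations without collisions therefore require $\omega\gg gT$, a much stronger condition than $\omega\tau\gg1$. Since sound also requires $\omega\ll gn_s$, they have no asymptotic range of validity near $T_{BKT}$.

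Vortices belong to the slow sector, to which we apply the dynamic theory of Ambegaokar, Halperin, Nelson and Siggia [15]. It replaces $n_s$ by a complex function $n_s(\omega)$, whose behavior for $\omega/gT\to0$ is as follows.

- Below $T_{BKT}$, $n_s(\omega)-n_s$ vanishes, and its singular part scales as $\omega^{\pi n_s/T-2}$.
- At $T_{BKT}$, $n_s(\omega)$ tends to $2T/\pi$, with a relative correction $O(1/\ln(gT/\omega))$.
- Above $T_{BKT}$, free vortices give $n_s(\omega)\simeq-i\omega\sigma_v$, with $\sigma_v>0$.

The dispersion relation becomes

$$\chi\,\omega^2=k^2\,[\,n_s(\omega)-i\omega\sigma(k)\,]. \tag{35}$$

Comparing the vortex exponent with $1/3$, we see that the damping (3) dominates when the superfluid phase-space density $2\pi n_s/T$ is at least $14/3$. Between $4$ and $14/3$ the vortex pairs dominate. In both cases $Q\to\infty$. Above $T_{BKT}$ the nonzero root is $\omega=-ik^2(\sigma+\sigma_v)/\chi$, which does not propagate.

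Now let $g\to0$ at fixed $(\mu-\mu_c)/(gT)$, with $\mu_c$ the critical chemical potential, and take for instance $k=g\sqrt T$. Then $uk/(gT)\sim g^{1/2}\to0$, while $uk\tau\sim g^{-1/2}/\ln(1/g)\to\infty$. In this collisionless limit Eq. (35) gives

$$\frac{{\rm Re}\,\omega}{k}\simeq\begin{cases}\sqrt{n_s/\chi}, & T\le T_{BKT},\\[2pt] 0, & T>T_{BKT}.\end{cases} \tag{36}$$

The velocity jumps by $\sqrt{2T_{BKT}/(\pi\chi)}$, exactly as in the collisional regime.

This does not conflict with Ref. [10]. At the transition $n=(T/2\pi)\ln(380/g)$ [20], so for the value $g=0.16$ of that experiment $T/(gn)\simeq5$. The window $1\ll\omega\tau\ll T/(gn)$ is then essentially closed. Moreover, the jump sharpens only logarithmically with frequency. For $g=0.01$ one has $T/(gn)\simeq60$, and the window opens. The amplitude in Eq. (3) is approached slowly, since its expansion parameter is $1/L$.

## VI. 2D Fermi gas in the BEC regime

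We now restore the mass $m$ and consider two-component fermions whose binding energy $\epsilon_B$ is much larger than the Fermi energy $\epsilon_F$. They form bosonic dimers of mass $2m$, with coupling $g_B\simeq4\pi/\ln(\epsilon_B/\epsilon_F)$ [24]. Unpaired atoms are exponentially rare for $T\lesssim T_{BKT}$.

Our results therefore apply for $g_B\ll1$, $T\gg g_B\epsilon_F$ and $\omega\ll g_BT$. The densities of dimers are half those of atoms, and their susceptibility is $\chi/4$. In terms of atomic quantities,

$$u^2=\frac{n_s}{m\chi},\qquad \frac1Q=\frac{4mT}{Cn_s}\,\epsilon\ln^2\epsilon,\qquad \epsilon=2mu\left(\frac{\pi k}{2g_B^2n_*mT}\right)^{1/3}. \tag{37}$$

The formula for $Q$ holds when the wavelength is short compared with the mean free path of a thermal dimer. At $T_{BKT}$ the velocity jumps by $\sqrt{8T_{BKT}/(\pi\chi)}$.

References [4,5] predicted that a density probe couples to second sound in the collisional BEC regime at finite temperature. We find that this remains true for $\omega\tau\gg1$, where second sound exhausts the static density response at leading order.

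## VII. Conclusions

We have shown that second sound in a weakly-interacting 2D superfluid needs local equilibrium only among the low-energy atoms. Its two-fluid velocity and BKT jump hold for $\omega\ll gT$, a frequency range wider than the collisional one by the factor $T/(gn)$. Once the thermal atoms are ballistic, they damp the mode at a rate proportional to $k^{4/3}$, with the logarithms and amplitude given in Eqs. (3)–(5).

The derivation takes the Boltzmann equation, local equilibrium of the slow atoms and dynamic vortex theory as inputs, and does not derive them from the many-body Hamiltonian. It does not cover strong coupling or the BCS side of the crossover. The constant $C$ is determined here to within 14%, and better trial functions in Sec. IV would narrow this interval. The exponent $4/3$ could be tested in classical-field simulations whose momentum cutoff lies well above $p_*$.
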